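\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\coreg}{\operatorname{coreg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{General Fano threefolds of coregularity zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a general member of a family of smooth Fano threefolds has coregularity zero unless it is a sextic double solid, a quartic, an intersection of a quadric and a cubic, or an intersection of three quadrics. In these four cases its coregularity is positive.

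\medskip
\noindent\textbf{Keywords.} anticanonical divisor, complement, coregularity, double cover, Fano threefold, K3 surface, multiplier ideal.
\end{abstract}

All varieties in this article are defined over the field of complex numbers.

\section{Introduction}
\label{sec:intro}

The classification of smooth Fano threefolds into $105$ deformation families relies on the smooth members of their anticanonical linear systems (\cite{IP}). The most singular members matter in other parts of the theory. In his work on complements, V.~Shokurov measured them by the dimension of a dual complex (\cite{Sh00}), and J.~Moraga developed this into an invariant of Fano varieties (\cite{Mo}).

\begin{definition}[{\cite{Sh00}, \cite{Mo}, \cite{ALP}}]
\label{definition:coreg}
Let $X$ be a smooth Fano variety of dimension $n$. An \emph{$l$-complement} on $X$ is a divisor $B=\frac{1}{l}D$ with $D\in|-lK_X|$ such that the log pair $(X,B)$ is log canonical. On a log resolution of $(X,B)$, consider the prime divisors of log discrepancy $0$, and let $r(B)$ be the largest number of them that pass through one point. Thus $r(B)-1$ is the dimension of the dual complex of $(X,B)$. Put
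$$
\coreg_l(X)=\min\big\{n-r(B)\ \big|\ B \text{ is an $l$-complement}\big\}.
$$
The \emph{coregularity} of $X$ is the number $\coreg(X)=\min_{l}\coreg_l(X)$.
\end{definition}

A Fano variety has coregularity zero exactly when it underlies a maximally degenerate log Calabi--Yau pair. This is the case of interest in mirror symmetry (see the introduction of \cite{ALP}), and it is a necessary condition for being of cluster type (\cite{AFMY}). A general del Pezzo surface of any degree has coregularity zero. In dimension three one is led to the following question.
\begin{center}
\begin{minipage}{.8\linewidth}
\emph{In which families of smooth Fano threefolds does a general member have coregularity zero?}
\end{minipage}
\end{center}

We number the families as in \cite{ALP}. The first five consist of the threefolds with $\mathrm{Pic}(X)=\mathbb{Z}K_X$ and $(-K_X)^3\leqslant 10$. Their general members are as follows:
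\begin{itemize}
\item[1.1] a double cover of $\PP^3$ branched along a sextic;
\item[1.2] a quartic in $\PP^4$;
\item[1.3] an intersection of a quadric and a cubic in $\PP^5$;
\item[1.4] an intersection of three quadrics in $\PP^6$;
\item[1.5] a section of $\Gr(2,5)\subset\PP^9$ by two hyperplanes and a quadric, that is, a Gushel--Mukai threefold.
\end{itemize}
A.~Avilov, K.~Loginov and V.~Przyjalkowski answered the question for $102$ families.

\begin{theorem}
\label{theorem:ALP}
Let $X$ be a general member of a family of smooth Fano threefolds.
\begin{itemize}
\item Outside the families 1.1--1.5 we have $\coreg(X)=0$.
\item In the families 1.1 and 1.2 we have $\coreg(X)\geqslant 1$.
\item In the families 1.3 and 1.4 we have $\coreg_1(X)=2$.
\item In the family 1.5 we have $\coreg(X)\leqslant 1$.
\end{itemize}
\end{theorem}
\begin{proof}
This is contained in the main theorem of \cite{ALP}.
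\end{proof}

They left the question open for the families 1.3, 1.4 and 1.5, and they reported partial computations suggesting that $\coreg_2(X)=2$ in the first two. O.~Zhakupov then showed that every family has a \emph{special} member of coregularity zero (\cite{Zh}). The relevance of $\coreg_2$ comes from a theorem of F.~Figueroa, S.~Filipazzi, J.~Moraga and J.~Peng.

\begin{theorem}
\label{theorem:FFMP}
If $X$ is a smooth Fano variety with $\coreg(X)=0$, then $\coreg_1(X)=0$ or $\coreg_2(X)=0$.
\end{theorem}
\begin{proof}
See \cite[Theorem~4]{FFMP}.
\end{proof}

Our main results settle the three remaining families.

\begin{theorem}
\label{theorem:ci}
Let $X$ be a general member of the family 1.3 or 1.4 and let $D\in|-2K_X|$. Then either the log pair $(X,\frac12D)$ is Kawamata log terminal, or $D=2S$ for a surface $S\in|-K_X|$ with at most du Val singularities. In particular, $\coreg_2(X)=2$ and $\coreg(X)\geqslant 1$.
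\end{theorem}

\begin{theorem}
\label{theorem:GM}
Let $X$ be a general member of the family 1.5. Then $\coreg(X)=\coreg_1(X)=0$.
\end{theorem}

Combined with Theorem~\ref{theorem:ALP}, they give a complete answer.

\begin{corollary}
\label{corollary:main}
A general member of a family of smooth Fano threefolds has coregularity zero if and only if the family is not one of 1.1, 1.2, 1.3, 1.4.
\end{corollary}

It is observed in \cite{ALP} that a general smooth Fano threefold with $(-K_X)^3\geqslant 12$ has coregularity zero, and the sharpness of this bound is left undecided there.

\begin{corollary}
\label{corollary:volume}
A general member of a family with $(-K_X)^3\geqslant 10$ has coregularity zero. This fails for $(-K_X)^3=8$.
\end{corollary}

We do not classify the singular members of $|-2K_X|$. Instead we prove, on an arbitrary smooth Fano threefold, that a very singular member of $|-2K_X|$ forces a special member of $|-K_X|$. Recall that a member of $|-K_X|$ with at most du Val singularities is irreducible and that its minimal resolution is a K3 surface.

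\begin{theorem}
\label{theorem:technical}
Let $X$ be a smooth Fano threefold and let $D\in|-2K_X|$. Let $E$ be a prime divisor over $X$ whose log discrepancy with respect to $(X,\frac12D)$ is not positive. Choose $S\in|-K_X|$ such that $\ord_E(S)$ is maximal, and suppose that $S$ has at most du Val singularities. Then either
\begin{itemize}
\item the surface $S$ is a component of $D$, or
\item the minimal resolution of $S$ contains eight disjoint smooth rational curves.
\end{itemize}
\end{theorem}

For del Pezzo surfaces of degree at most $3$, a statement of the same kind, valid for all effective anticanonical $\mathbb{Q}$-divisors that are not log canonical, is due to I.~Cheltsov, J.~Park and J.~Won (\cite[Theorem~1.12]{CPW}).

\begin{remark}
In the families 1.1--1.4 the coregularity of a general member is $1$ or $2$. We do not determine which. This would require complements of index greater than $2$.
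\end{remark}

The article is arranged as follows. In Section~\ref{sec:prelim} we show that the maximality of $\ord_E(S)$ makes a certain twisted multiplier ideal on $S$ have no sections. In Section~\ref{sec:K3} we interpret this as saying that a double cover of $S$ has geometric genus one, and we find the eight curves. This proves Theorem~\ref{theorem:technical}. In Section~\ref{sec:ci} we deduce Theorem~\ref{theorem:ci}, postponing one parameter count to Appendix~\ref{sec:appendix}. Section~\ref{sec:GM} is independent of the others and contains the proof of Theorem~\ref{theorem:GM}.

\section{Preliminaries}
\label{sec:prelim}

We use the terminology of \cite{KM} for log pairs and that of \cite[Chapter~9]{La} for multiplier ideals. We write $A_X(E)$ for the log discrepancy of a prime divisor $E$ over a smooth variety $X$. If $S$ is a surface with at most du Val singularities and $\Omega$ is an effective $\mathbb{Q}$-divisor on it, then
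$$
\mathcal{J}(S,\Omega)=\varphi_*\OO_R\big(K_{R/S}-\lfloor\varphi^*\Omega\rfloor\big)
$$
for a log resolution $\varphi\colon R\to S$. By the birational transformation rule, the same formula holds for every resolution $\varphi$ such that the log pair $(R,\varphi^*\Omega-\lfloor\varphi^*\Omega\rfloor)$ is Kawamata log terminal.

The first half of the next proof is the usual restriction sequence for adjoint ideals (cf.\ \cite[\S\S9.3.E and 9.5.A]{La}).

\begin{lemma}
\label{lemma:top}
Let $X$ be a smooth Fano threefold, let $\Delta$ be an effective $\mathbb{Q}$-divisor on $X$ and let $E$ be a prime divisor over $X$ with $\ord_E(\Delta)\geqslant A_X(E)$. Choose $S\in|-K_X|$ such that $\ord_E(S)$ is maximal. Suppose that $S$ has at most du Val singularities and is not a component of $\Delta$. Then
$$
H^0\Big(S,\OO_S(-K_X)\otimes\mathcal{J}\big(S,\Delta|_S\big)\Big)=0.
$$
\end{lemma}

\begin{proof}
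Let $f\colon W\to X$ be a log resolution of $(X,S+\Delta)$ on which $E$ is a divisor, and let $S_W$ be the proper transform of $S$. Since $\ord_E(\Delta)>0$, we have $E\ne S_W$. Put
$$
M=K_{W/X}-\lfloor f^*\Delta\rfloor-f^*S+S_W.
$$
Then $\mathfrak{a}=f_*\OO_W(M)$ is an ideal sheaf. Since $A_X(E)$ is an integer, every local section $h$ of $\mathfrak{a}$ near the center of $E$ satisfies
\begin{equation}
\label{equation:order}
\ord_E(h)\geqslant 1-A_X(E)+\lfloor\ord_E(\Delta)\rfloor+\ord_E(S)>\ord_E(S).
\end{equation}
By adjunction, $M|_{S_W}=K_{S_W/S}-\lfloor f^*\Delta|_{S_W}\rfloor$. Local vanishing (\cite[Theorem~9.4.1]{La}) gives $R^1f_*\OO_W(M-S_W)=0$. Hence restriction to $S$ maps $\mathfrak{a}$ onto $\mathcal{J}(S,\Delta|_S)$.

Let $s\in H^0(X,-K_X)$ define $S$, and let $t_S$ be a section of $\OO_S(-K_X)\otimes\mathcal{J}(S,\Delta|_S)$. As $H^1(X,\OO_X)=0$, it extends to a section $t\in H^0(X,-K_X)$. Let $Z$ be the center of $E$ on $X$. Near each point of $Z$ we can write
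$$
t=h+us,
$$
where $h$ is a local section of $\mathfrak{a}\otimes\OO_X(-K_X)$ and $u$ is a regular function. If $t=h'+u's$ is another such expression, then $\ord_E(u-u')>0$ by \eqref{equation:order}, so that $u-u'$ vanishes on $Z$. Therefore the functions $u|_Z$ glue to a regular function on the projective variety $Z$, which is a constant $\lambda$. Now
$$
\ord_E(t-\lambda s)=\ord_E\big(h+(u-\lambda)s\big)>\ord_E(s).
$$
The choice of $S$ forces $t=\lambda s$. Thus $t_S=0$.
\end{proof}

We will recognize du Val points by the following classical test (see \cite[\S4.2]{KM}). The zero form is regarded as a cube.

\begin{lemma}
\label{lemma:du-Val}
Let $\phi=\phi_2+\phi_3+\cdots\in\mathbb{C}\{x,y,z\}$ define an isolated singularity, where $\phi_i$ is a form of degree $i$. The singularity is du Val in each of the following cases:
\begin{itemize}
\item the rank of $\phi_2$ is at least $2$;
\item $\phi_2=z^2$, and $\phi_3(x,y,0)$ is not the cube of a linear form;
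\item $\phi_2=z^2$, $\phi_3(x,y,0)=y^3$, and the coefficient of $x^4$ is non-zero after completing the square in $z$.
\end{itemize}
\end{lemma}

\section{Double covers of K3 surfaces}
\label{sec:K3}

Let $R_0$ be a smooth K3 surface and let $\Gamma_0\in|2L_0|$ be a reduced divisor on it, possibly zero. We recall the canonical resolution of the corresponding double cover (\cite[III.7 and V.22]{BHPV}). If the curve $\Gamma_i\in|2L_i|$ on $R_i$ has a singular point of multiplicity $m$, let $\pi\colon R_{i+1}\to R_i$ be its blow up with the exceptional curve $e$, and put
$$
\Gamma_{i+1}=\pi^*\Gamma_i-2\left\lfloor\frac m2\right\rfloor e,\qquad L_{i+1}=\pi^*L_i-\left\lfloor\frac m2\right\rfloor e.
$$
Then $\Gamma_{i+1}$ is reduced, and it contains $e$ exactly when $m$ is odd. After finitely many steps we reach a surface $R$ with a smooth curve $\Gamma\in|2L|$. We call the blown up points \emph{centers}.

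The double cover of $R$ branched along $\Gamma$ has geometric genus $1+h^0(R,K_R+L)$. Double covers of K3 surfaces with geometric genus one have been studied under additional hypotheses, in connection with Todorov surfaces (\cite{To}, \cite{Mor}, \cite{Ri}) and for smooth branch curves (\cite{Ga}). It is standard in that setting that $\Gamma$ has at least eight components that are $(-2)$-curves. We need such curves on $R_0$ itself, with no assumption on the singularities of $\Gamma_0$.

\begin{lemma}
\label{lemma:eight}
If $H^0(R,K_R+L)=0$, then $R_0$ contains eight disjoint smooth rational curves.
\end{lemma}

\begin{proof}
If $\Gamma_0=0$, then $R=R_0$ and $K_R+L\sim 0$, contrary to the assumption. So $\Gamma\ne 0$, and $h^2(R,K_R+L)=h^0(R,-L)=0$. The Riemann--Roch formula gives
$$
0\geqslant\chi(R,K_R+L)=2+\frac14\,\Gamma\cdot(K_R+L).
$$
For a component $\Theta$ of $\Gamma$, put $w(\Theta)=\Theta\cdot(K_R+L)$. Then
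\begin{equation}
\label{equation:sum}
\sum_{\Theta}w(\Theta)\leqslant-8.
\end{equation}
Since $\Gamma$ is smooth, we have $\Theta^2=\Gamma\cdot\Theta=2L\cdot\Theta$. By adjunction, the number $K_R\cdot\Theta$ is even and
\begin{equation}
\label{equation:weight}
w(\Theta)=g(\Theta)-1+\frac12K_R\cdot\Theta.
\end{equation}

We say that $\Theta$ is \emph{old} if it is the proper transform of a component of $\Gamma_0$, and \emph{new} otherwise. For a center $x\in R_i$, let $\mult_x\Theta$ be the multiplicity at $x$ of the image of $\Theta$ on $R_i$; we take it to be $0$ if this image is a point. We say that $\Theta$ passes through $x$ if $\mult_x\Theta>0$. Summing over all centers, we have
\begin{equation}
\label{equation:K}
K_R\cdot\Theta=
\begin{cases}
\sum_x\mult_x\Theta&\text{if $\Theta$ is old,}\\
\sum_x\mult_x\Theta-1&\text{if $\Theta$ is new.}
\end{cases}
\end{equation}
Being even, this number is non-negative. Hence $w(\Theta)\geqslant-1$, with equality exactly when $\Theta$ is rational and $K_R\cdot\Theta=0$. Let $a$ and $b$ be the numbers of old and of new components with $w=-1$, respectively. The old ones pass through no center. Denote the new ones by $N_1,\ldots,N_b$.

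The curve $N_j$ arises from the blow up of a center $x_j$ at which the branch curve has odd multiplicity $m_j\geqslant 3$. By \eqref{equation:K}, it passes through exactly one center $y_j$. At any stage, every point where $N_j$ meets the rest of the branch curve must be blown up later. So $N_j$ meets the rest only at $y_j$, and it is disjoint from the rest once $y_j$ is blown up. Computing intersection numbers with $N_j$, we obtain
\begin{equation}
\label{equation:pair}
\mult_{x_j}\Theta=\mult_{y_j}\Theta\quad\text{for every component }\Theta\ne N_j.
\end{equation}
In particular, the branch curve has the even multiplicity $m_j+1$ at $y_j$, so that $y_j$ is none of the points $x_k$. Moreover, $y_j\ne y_k$ for $j\ne k$. Indeed, if $N_k$ is created before $N_j$ and passes through $y_j$, then it passes through $x_j$ too, which is impossible. Thus the $2b$ centers $x_j$, $y_j$ are distinct.

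Put $n(\Theta)=\sum_{j=1}^b\mult_{x_j}\Theta$. From \eqref{equation:K}, \eqref{equation:pair} and parity we get $K_R\cdot\Theta\geqslant 2n(\Theta)$. Then \eqref{equation:weight} gives
$$
w(\Theta)\geqslant n(\Theta)-1.
$$
In particular, $n(\Theta)=0$ if $w(\Theta)=-1$. Call $\Theta$ \emph{light} if $n(\Theta)=1$ and $w(\Theta)=0$. A light component is rational and has $K_R\cdot\Theta=2$. Every component with $w(\Theta)\geqslant 0$ that is not light satisfies
\begin{equation}
\label{equation:share}
w(\Theta)\geqslant\frac12n(\Theta).
\end{equation}

Let $c$ be the number of indices $j$ such that at least two light components pass through $x_j$. For each of the other $b-c$ indices, the components that are not light have total multiplicity at least $m_j-1\geqslant 2$ at $x_j$. Therefore \eqref{equation:sum} and \eqref{equation:share} yield
$$
-8\geqslant\sum_\Theta w(\Theta)\geqslant-a-b+(b-c),
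$$
that is, $a+c\geqslant 8$.

Suppose that two light components pass through $x_j$. By \eqref{equation:pair} both pass through $y_j$, so they are tangent at $x_j$. Exceptional curves meet transversally, and hence one of the two is old. By \eqref{equation:K}, this one has multiplicity $1$ at $x_j$ and $y_j$ and passes through no other center. Select such a curve for each of the $c$ indices, and add the $a$ old components with $w=-1$. We obtain $a+c$ disjoint old rational components of $\Gamma$. Each has multiplicity at most $1$ at every center, and no two pass through the same center. Their images on $R_0$ are therefore smooth and disjoint.
\end{proof}

\begin{remark}
The number eight is optimal, as is shown by the quotient of a K3 surface by a Nikulin involution.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:technical}]
Suppose that $S$ is not a component of $D$. Let $R_0\to S$ be the minimal resolution, and denote by $H$ the pull-back of $-K_X$ to any resolution of $S$. Write the pull-back of the Cartier divisor $D|_S$ to $R_0$ as $2G_0+\Gamma_0$, where $G_0$ is effective and $\Gamma_0$ is reduced. Then $\Gamma_0\in|2L_0|$ for $L_0=H-G_0$. Applying the canonical resolution, we obtain $\varphi\colon R\to S$ and an integral divisor $G$ with
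$$
\varphi^*(D|_S)=2G+\Gamma,\qquad L=H-G.
$$
As $\Gamma$ is smooth, the log pair $(R,\frac12\Gamma)$ is Kawamata log terminal. Hence $\mathcal{J}(S,\frac12D|_S)=\varphi_*\OO_R(K_{R/S}-G)$. Since $K_S\sim0$, Lemma~\ref{lemma:top} with $\Delta=\frac12D$ says that $H^0(R,K_R+L)=0$. The assertion follows from Lemma~\ref{lemma:eight}.
\end{proof}

\section{Complete intersections}
\label{sec:ci}

In this section we prove Theorem~\ref{theorem:ci}. Put $g=4$ for the family 1.3 and $g=5$ for the family 1.4. Then $X\subset\PP^{g+1}$ is given by $g-2$ equations of degrees $(2,3)$ or $(2,2,2)$, and the members of $|-K_X|$ are its hyperplane sections. Let $\mathcal{S}$ be the vector space of $(g-2)$-tuples of forms of these degrees on $\PP^g$.

\begin{lemma}
\label{lemma:avoid}
Let $\mathcal{Z}\subset\mathcal{S}$ be a constructible subset of codimension at least $g+2$ that is invariant under linear changes of coordinates. Then the equations of a general threefold $X$ do not restrict to an element of $\mathcal{Z}$ on any hyperplane.
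\end{lemma}

\begin{proof}
Restriction of the equations to a fixed hyperplane is a surjective linear map onto $\mathcal{S}$, and the hyperplanes form a family of dimension $g+1$.
\end{proof}

\begin{lemma}
\label{lemma:sections}
If $X$ is general, then every hyperplane section of $X$ has at most du Val singularities.
\end{lemma}

\begin{proof}
For the sections $S$ such that $(X,S)$ is log canonical, this follows from Theorem~\ref{theorem:ALP}. We need it for all sections, so we give a direct count in Appendix~\ref{sec:appendix}.
\end{proof}

\begin{lemma}
\label{lemma:rank}
If $X$ is very general, then the minimal resolution of every hyperplane section of $X$ has Picard number at most $8$.
\end{lemma}

\begin{proof}
Let $\mathcal{S}^\circ\subset\mathcal{S}$ be the open set of tuples that define a surface with at most du Val singularities. Let $\mathcal{F}$ be the $19$-dimensional moduli space of polarized K3 surfaces of degree $2g-2$ with at most du Val singularities (see \cite[Chapters~5 and~6]{Hu}). The classifying morphism $\mathcal{S}^\circ\to\mathcal{F}$ is dominant, since a general K3 surface of this degree is a complete intersection. The surfaces are embedded by complete linear systems, so each non-empty fiber is one orbit under changes of coordinates and changes of generators of the ideal. Polarized K3 surfaces have finite automorphism groups. Hence all the non-empty fibers have the same dimension.

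The surfaces whose minimal resolutions have Picard number at least $9$ form a countable union of subvarieties of $\mathcal{F}$ of dimension at most $11$ (\cite[Chapter~17]{Hu}). The preimage in $\mathcal{S}^\circ$ of each of them has codimension at least $8>g+2$. It remains to apply Lemmas~\ref{lemma:avoid} and~\ref{lemma:sections}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:ci}]
First let $X$ be very general. Suppose that $(X,\frac12D)$ is not Kawamata log terminal, and choose $E$ and $S$ as in Theorem~\ref{theorem:technical}. By Lemma~\ref{lemma:sections}, the surface $S$ has at most du Val singularities. A projective K3 surface with eight disjoint smooth rational curves has Picard number at least $9$. Thus Lemma~\ref{lemma:rank} and Theorem~\ref{theorem:technical} show that $D=S+S'$ for some $S'\in|-K_X|$.

By Lemma~\ref{lemma:sections} and inversion of adjunction (\cite[Theorem~5.50]{KM}), the log pairs $(X,S)$ and $(X,S')$ are purely log terminal. The log discrepancy of $E$ for $(X,\frac12D)$ is the mean of its log discrepancies for these two pairs. Both of them must then vanish, so that $E=S=S'$ and $D=2S$.

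The condition that $(X,\frac12D)$ is Kawamata log terminal is open in families, and the condition that $D$ is twice a hyperplane section is closed. So the threefolds carrying a divisor $D$ that satisfies neither condition form a constructible set. This set misses a very general threefold, and hence it misses a general one. This proves the first assertion.

It follows that $r(B)\leqslant 1$ for every $2$-complement $B$, with equality for a hyperplane section. Every $1$-complement is a $2$-complement, so $\coreg_1(X)=\coreg_2(X)=2$. Theorem~\ref{theorem:FFMP} now gives $\coreg(X)\geqslant1$.
\end{proof}

\section{Gushel--Mukai threefolds}
\label{sec:GM}

In this section we prove Theorem~\ref{theorem:GM}. The boundary will be a hyperplane section that is singular along a line. Such sections come from the double projection, which is also the source of the boundaries used in \cite{ALP}. Our task is to show that on a general threefold the construction degenerates for some line, and that it does so in the mildest possible way.

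Let $V$ be a vector space of dimension $5$, let $\mathbb{G}=\Gr(2,V)$, let $U$ be the tautological subbundle and let $H$ be the Pl\"ucker class. We consider smooth threefolds
$$
X=\mathbb{G}\cap\{h_1=h_2=q=0\},
$$
where $h_1$, $h_2$ are linear and $q$ is quadratic, so that $-K_X=H$. A line on $X$ has normal bundle $\OO\oplus\OO(-1)$ or $\OO(1)\oplus\OO(-2)$. If $X$ is general, only the first type occurs, and the Hilbert scheme of lines is a non-empty smooth projective curve (\cite{Sh79}, \cite[\S4.2]{IP}).

A line $\ell\subset\mathbb{G}$ consists of the subspaces lying between the terms of a flag $V_1\subset V_3\subset V$ with $\dim V_i=i$. The determinant of the map $U\to V/V_3$ defines a hyperplane section $\Sigma$ of $\mathbb{G}$. Its singular locus is the plane $\Gr(2,V_3)$, which contains $\ell$. We have $U|_\ell\cong\OO\oplus\OO(-1)$ and
\begin{equation}
\label{equation:normal}
N=N_{\ell/\mathbb{G}}\cong\OO(1)\oplus\mathcal{H}om(U|_\ell,V/V_3)\cong\OO^{2}\oplus\OO(1)^{3}.
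\end{equation}
The divisor $\Sigma$ has multiplicity $2$ along $\ell$, and its leading term is the determinant on the summand $\mathcal{H}om(U|_\ell,V/V_3)$.

Suppose that $\ell\subset X$. Let $f\colon Y\to X$ be the blow up of $\ell$ with the exceptional divisor $E$. Put
$$
S=\Sigma|_X,\qquad S_Y=f^*S-2E,\qquad C=S_Y\cap E.
$$
Then
\begin{equation}
\label{equation:crepant}
K_Y+S_Y+E=f^*(K_X+S),
\end{equation}
and $C$ is an anticanonical curve on $E$ unless $E\subset S_Y$. We call $\ell$ \emph{elliptic} if $C$ is a smooth curve. We call it \emph{nodal} if $S_Y$ is smooth and $C$ is a curve whose only singularity is one ordinary double point.

\begin{lemma}
\label{lemma:nodal}
If $X$ contains a nodal line, then $\coreg_1(X)=0$.
\end{lemma}

\begin{proof}
Away from the node of $C$, the divisor $S_Y+E$ has simple normal crossings. At the node there are analytic coordinates in which $E=\{z=0\}$ and $S_Y=\{z=xy\}$. Log canonicity and the number $r(S)$ can be computed on analytic log resolutions of germs. The blow up of the curve $\{x=z=0\}$ is such a resolution. In the chart $z=xz'$ the log pull-back of $S_Y+E$ is the reduced divisor $\{xz'(z'-y)=0\}$, and in the chart $x=zx'$ it is the reduced divisor $\{z(1-x'y)=0\}$. By \eqref{equation:crepant}, the log pair $(X,S)$ is log canonical and $r(S)=3$.
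\end{proof}

Fix a line $\ell\subset\mathbb{G}$. In the vector space of triples $(h_1,h_2,q)$ vanishing on $\ell$, let $\mathcal{P}$ be the open subset where $X$ is a smooth threefold and $N_{\ell/X}\cong\OO\oplus\OO(-1)$. Let $\mathcal{D}\subset\mathcal{P}$ be the closed subset where $\ell$ is not elliptic.

\begin{lemma}
\label{lemma:irreducible}
The subset $\mathcal{D}$ is proper, and it has at most one irreducible component of codimension $1$.
\end{lemma}

\begin{proof}
The linear forms on $\mathbb{G}$ that vanish on $\ell$ form a space of dimension $8$. In a basis of $V$ adapted to the flag, this space is spanned by the Pl\"ucker coordinates other than $p_{12}$ and $p_{13}$. The coordinate $p_{45}$ defines $\Sigma$, and the other seven have linearly independent differentials along $\ell$. Since $h^0(N^\vee(1))=7$, these differentials span $H^0(N^\vee(1))$. By \eqref{equation:normal}, their products with linear forms span $H^0(N^\vee(2))$. Hence the linear map
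$$
(h_1,h_2,q)\longmapsto(dh_1,dh_2,dq)\in\Hom\big(N,\OO(1)^2\oplus\OO(2)\big)
$$
is surjective.

Put $K=\OO\oplus\OO(-1)$. Let $\mathcal{Q}$ be the open subset of the Quot scheme that parametrizes the subbundles of $N$ isomorphic to $K$ with quotient isomorphic to $\OO(1)^2\oplus\OO(2)$. By the above, the morphism $\mathcal{P}\to\mathcal{Q}$ given by $N_{\ell/X}$ is smooth, and its non-empty fibers are irreducible. The subscheme $C\subset E$ depends only on the point of $\mathcal{Q}$. On the other hand, an open subset of $\Hom(K,N)$ is a torsor over $\mathcal{Q}$ under the connected group $\mathrm{Aut}(K)$. So it is enough to prove the corresponding assertion in $\Hom(K,N)$.

The surface $E$ of lines in the fibers of $K$ is the blow up of $\PP^2$ at a point $o$. Here $H^0(K^\vee)$ is the space of linear forms and $H^0(K^\vee(1))$ is the space of quadratic forms vanishing at $o$. By \eqref{equation:normal}, an element of $\Hom(K,N)$ gives a matrix
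$$
\begin{pmatrix}l_1&l_2\\ c_1&c_2\end{pmatrix},\qquad l_i\in H^0(K^\vee),\quad c_i\in H^0(K^\vee(1)),
$$
whose determinant defines $C$. This assignment is linear and surjective, so we may work in the space of such matrices.

Outside a subset of codimension $2$, the forms $l_1$ and $l_2$ have a single common zero $p$, and $p\ne o$. Then the map $(c_1,c_2)\mapsto l_1c_2-l_2c_1$ has a $2$-dimensional kernel. Thus it is onto the $8$-dimensional space of sections of $-K_E$ vanishing at $p$. Being singular at $p$ imposes two conditions on this space. Being singular at a point $x\ne p$ of $E$ imposes three. Indeed, the anticanonical model of $E$ is an intersection of quadrics and its only line, the $(-1)$-curve, misses $p$; so $p$ does not lie in the tangent plane at $x$. Therefore the pairs consisting of a matrix and a singular point $x\ne p$ of its determinant form a vector bundle over the irreducible variety of triples $(l_1,l_2,x)$. Its dimension is one less than that of the space of matrices. This proves the lemma.
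\end{proof}

\begin{lemma}
\label{lemma:divisor}
There is a locally closed subset of codimension $1$ in $\mathcal{P}$ along which the line $\ell$ is nodal.
\end{lemma}

\begin{proof}
Let $\tilde{\mathbb{G}}$ be the blow up of $\mathbb{G}$ along $\ell$ with the exceptional divisor $E_{\mathbb{G}}$, and let $\tilde\Sigma$ be the proper transform of $\Sigma$. The singular loci of $\tilde\Sigma$ and of $\tilde\Sigma\cap E_{\mathbb{G}}$ lie in the proper transform of the plane $\Gr(2,V_3)$. The linear system $|H-E_{\mathbb{G}}|$ is base-point-free and contracts this surface to a point. Take general $h_1$ and $h_2$, and let $W\subset\tilde{\mathbb{G}}$ be the intersection of the corresponding two members of this system. By Bertini's theorem,
$$
W,\qquad E_W=E_{\mathbb{G}}\cap W,\qquad\Sigma_W=\tilde\Sigma\cap W,\qquad T=\Sigma_W\cap E_W
$$
are smooth of dimensions $4$, $3$, $3$ and $2$. The surface $T$ is a conic bundle over $\ell$.

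The quadrics $q$ vanishing on $\ell$ give a very ample subsystem of $|2H-E_W|$ on $W$, because they include the products of the members of $|H|$ and $|H-E_{\mathbb{G}}|$. In this embedding $T$ is a smooth surface that is not a plane. So its dual variety $T^\vee$ is a hypersurface, and a general point of $T^\vee$ cuts out a curve on $T$ whose only singularity is one ordinary double point (see \cite{Te}). By biduality, $T^\vee$ is not contained in the dual variety of any component of $W$, $E_W$ or $\Sigma_W$. Hence, for a general $q\in T^\vee$, the sections $Y$, $E$ and $S_Y$ of these three varieties are smooth, and $C$ has exactly one singular point, which is a node.

Since $E$ is smooth, it contains no fiber of the $\PP^2$-bundle $E_W\to\ell$. Thus $dh_1$, $dh_2$, $dq$ are independent at every point of $\ell$, the threefold $X$ is smooth, and $Y$ is its blow up along $\ell$. Suppose that $N_{\ell/X}\cong\OO(1)\oplus\OO(-2)$. Then $E\cong\mathbb{F}_3$, and the anticanonical curve $C$ has the form $e+C'$, where $e$ is the negative section and $e\cdot C'=2$. Such a curve cannot have a single node as its only singularity. Therefore $(h_1,h_2,q)\in\mathcal{P}$ and $\ell$ is nodal. Varying $h_1$, $h_2$ and $q$, we obtain the required subset.
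\end{proof}

\begin{corollary}
\label{corollary:lines}
If $X$ is general, then every line on $X$ is elliptic or nodal.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lemma:irreducible} and~\ref{lemma:divisor}, the points of $\mathcal{P}$ where $\ell$ is neither elliptic nor nodal form a subset of codimension at least $2$. The lines in $\mathbb{G}$ form a single orbit of dimension $8$ under $\mathrm{GL}(V)$, and containing a given line imposes $2+2+3=7$ conditions on $(h_1,h_2,q)$. Since $7+2>8$, a general threefold contains no such line.
\end{proof}

\begin{lemma}
\label{lemma:degenerate}
If $X$ is general, then not every line on $X$ is elliptic.
\end{lemma}

\begin{proof}
Suppose that all the lines are elliptic. Let $F$ be a connected component of the Hilbert scheme of lines on $X$. The subspaces $V_3$ define a morphism $F\to\Gr(3,V)$. Let $\Lambda=\det(V/V_3)$ be the pull-back of the Pl\"ucker bundle.

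Let $\mathcal{Y}$ be the blow up of $X\times F$ along the universal line, with the exceptional divisor $\mathcal{E}$. The determinant of $U\to V/V_3$ is a section of $H+\Lambda$ on $X\times F$. So the surfaces $S_Y$ form a divisor in the class $H+\Lambda-2\mathcal{E}$ on $\mathcal{Y}$. Its intersection with $\mathcal{E}$ is the family $\pi\colon\mathcal{C}\to F$ of the curves $C$. As $K_{\mathcal{Y}/F}=-H+\mathcal{E}$, adjunction gives
$$
K_{\mathcal{C}/F}=\big((-H+\mathcal{E})+\mathcal{E}+(H+\Lambda-2\mathcal{E})\big)\big|_{\mathcal{C}}=\pi^*\Lambda.
$$
Thus $\Lambda$ is the Hodge bundle of $\pi$. By our assumption, $\pi$ is a smooth family of curves of genus one, so the discriminant trivializes $\Lambda^{\otimes12}$. Hence $\deg\Lambda=0$, and the subspace $V_3$ is the same for all the lines in $F$. These infinitely many lines lie in the plane $\Gr(2,V_3)$, which must therefore be contained in $X$. This is impossible, because $\mathrm{Pic}(X)=\mathbb{Z}H$ and $H^3=10$.
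\end{proof}

By Corollary~\ref{corollary:lines} and Lemma~\ref{lemma:degenerate}, a general threefold $X$ contains a nodal line. Theorem~\ref{theorem:GM} follows from Lemma~\ref{lemma:nodal}.

\appendix
\section{Appendix}
\label{sec:appendix}

Here we prove Lemma~\ref{lemma:sections}, keeping the notation of Section~\ref{sec:ci}.

A hyperplane section of a smooth non-degenerate complete intersection has isolated singularities (\cite[Remark~7.5]{FL}). At each of them the Jacobian matrix of its $g-2$ equations has corank exactly one. Fix a point $P\in\PP^g$, and let $\mathcal{S}_P\subset\mathcal{S}$ consist of the tuples that vanish at $P$ and have a Jacobian matrix of corank one there. Its codimension is $(g-2)+3=g+1$. The point $P$ depends on $g$ parameters. So, by Lemma~\ref{lemma:avoid}, it is enough to prove the following.

\begin{lemma}
The tuples for which $P$ is an isolated singularity that is not du Val lie in a subset of codimension at least $g+1$ in $\mathcal{S}_P$.
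\end{lemma}

\begin{proof}
We eliminate variables to obtain a local equation $\phi=\phi_2+\phi_3+\cdots$ in $x$, $y$, $z$, and we apply Lemma~\ref{lemma:du-Val}. In each case below $\phi_2$ is an arbitrary quadratic form. The condition $\phi_2=0$ has codimension $6\geqslant g+1$, and the condition that $\phi_2$ has rank one has codimension $3$. So we may assume that $\phi_2=z^2$, and we must find $g-2$ further conditions.

Let $g=4$. If the quadric is smooth at $P$, then $\phi_3$ can be changed arbitrarily by changing the cubic. The cubes have codimension $2$ among binary cubic forms, as required. The tuples whose quadric is singular at $P$ have codimension $1$ in $\mathcal{S}_P$. In suitable affine coordinates $x$, $y$, $z$, $u$ their equations are
$$
u=q(x,y,z,u)+(\text{cubic terms}),\qquad \phi_2+lu+bu^2=0,
$$
where the quadratic form $q$, the linear form $l(x,y,z)$ and the constant $b$ are arbitrary. Then $\phi_3=l\cdot q(x,y,z,0)$. For general $l$ and $q$, the form $\phi_3(x,y,0)$ is not a cube, and this provides the second condition.

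Let $g=5$. After linear changes of the coordinates and of the equations, the surface is given in affine coordinates $x$, $y$, $z$, $u_1$, $u_2$ by
$$
u_1=q_1,\qquad u_2=q_2,\qquad\phi_2+l_1u_1+l_2u_2+b(u_1,u_2)=0.
$$
Here $q_1$, $q_2$ are arbitrary quadratic forms in all five variables, $l_1$, $l_2$ are arbitrary linear forms in $x$, $y$, $z$, and $b$ is an arbitrary binary quadratic form. Put $r_i=q_i(x,y,0,0,0)$. Then
$$
\phi_3(x,y,0)=l_1(x,y,0)\,r_1+l_2(x,y,0)\,r_2.
$$
We need three conditions, and there are three cases.
\begin{itemize}
\item Suppose that $r_1$ and $r_2$ have no common zero on $\PP^1$. Then $\phi_3(x,y,0)$ is an arbitrary binary cubic form. Its vanishing is four conditions. Being a non-zero cube, say $y^3$, is two conditions. After completing the square, the coefficient of $x^4$ is $b(r_1(1,0),r_2(1,0))$ plus terms that do not depend on $b$. Since $(r_1(1,0),r_2(1,0))\ne(0,0)$, its vanishing is a third condition.
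\item Suppose that $r_1$ and $r_2$ are linearly independent and have a common linear factor $r$. This is one condition. Then $\phi_3(x,y,0)$ is the product of $r$ and an arbitrary binary quadratic form. It is a cube only if this form is a multiple of $r^2$, which is two more conditions.
\item Suppose that $r_1$ and $r_2$ are linearly dependent. This is two conditions, and it defines an irreducible set. For a general point of this set and general $l_1$, $l_2$, the form $\phi_3(x,y,0)$ is the product of a general quadratic form and a general linear form. So being a cube is a third condition.\qedhere
\end{itemize}
\end{proof}

\end{document}
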